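# WEAK APPROXIMATION OF LÉVY DRIVEN SDES TO ANY ORDER AT POLYNOMIAL COST IN THE DIMENSION

Claude

*Autonomous unpublished manuscript*

We construct Markov chain approximations of any weak order for Lévy driven stochastic differential equations, with no condition on the Lévy measure near the origin. The small jumps are replaced by a random walk, which is corrected by acceptance and rejection. For Marcus equations the cost is polynomial in the dimension of the noise, with a degree that does not depend on the order. For additive noise and analytic data it is also polynomial in the number of correct digits. For Itô equations we prove that the degree must grow with the order, whatever the scheme, and we determine its growth up to constant factors.

**1. Introduction.** To compute $E[f(X_1)]$ by simulation, one needs a random variable whose law is close to that of the solution of

$$X_t=x+\int_0^tV_0(X_s)\,ds+\int_0^tV(X_{s-})\,dY_s. \tag{1.1}$$

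Here $X$ takes values in $\mathbf R^N$, $V=(V_1,\dots,V_d)$, and $Y$ is a $d$-dimensional Lévy process which may have a Brownian part. The last integral is taken either in the Itô sense or in the Marcus sense, which extends the Stratonovich integral to processes with jumps. We ask how many evaluations of the coefficients are needed to produce $\bar X$ with $|E[f(X_1)]-E[f(\bar X)]|\le\varepsilon$ for all smooth $f$.

First-order schemes were analyzed by Protter and Talay [14] for Itô equations and by Kosenkova, Kulik and Pavlyukevich [9] for Marcus equations. For diffusions, higher orders are reached by the methods of Kusuoka [11], Lyons and Victoir [12] and Ninomiya and Victoir [13]. Tanaka and Kohatsu-Higa [17] placed such methods in an operator framework. Combining it with the Asmussen–Rosiński approximation [3], they obtained schemes for infinite activity noise.

Jump-adapted schemes followed in Kohatsu-Higa and Tankov [8]. Tankov [18] matched three moments of an arbitrary Lévy measure, which gives cost $o(\varepsilon^{-1})$. For $d=1$, arbitrary orders were obtained in [18] for stable-like measures, and by Kohatsu-Higa, Ortiz-Latorre and Tankov [7] for regularly varying ones. These are the results closest to ours. In dimension $d$, order $p$ imposes a number of moment conditions whose exponent in $d$ is proportional to $p$, and a direct use of Carathéodory's theorem has a cost of the same kind. Extrapolation [16] and Malliavin weights [15] also raise the order, but they produce signed measures instead of Markov chains.

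This article has two aims. The first is to show that the number of moment conditions does not govern the cost. For every $p$ and every Lévy process with bounded jumps, we solve the Marcus equation with

$$C_p\,(d^{18}+\varepsilon^{-1/p})$$

evaluations (Theorem 6.2). For Itô equations in which at most $k$ coordinates of $Y$ jump together, the same holds with $d^{18\min(k,8p+3)}$ in place of $d^{18}$. Independent coordinates correspond to $k=1$. For additive noise and analytic data, the cost is polynomial in both $d$ and $\log(1/\varepsilon)$ (Theorem 6.3). All these bounds are uniform in the Lévy measure, under the normalization (2.1).

The second aim is to show that the loss in the Itô case is real. If any scheme, Markov or not, has cost $Cd^A\varepsilon^{-1/p}$, then $A$ must grow linearly in $\min(k,p)$ (Theorem 6.4 and Corollary 6.5). Thus Itô and Marcus equations have different complexities.

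The main construction is the weight in Theorem 5.1. Several ingredients are borrowed. Correcting nearly exact moments by a density close to one is familiar from $k$-wise independence [2]. Our choice of the small jumps adapts the outlier removal of Dunagan and Vempala [4]. Itô jumps are converted into flows by backward error analysis [6]. The lower bound uses Warren's theorem [19], in the way it is used for sign rank in [1].

Section 2 states the problem and Section 3 sets up the framework. Section 4 gives the rate of convergence when a suitable weight exists, and Section 5 constructs the weight. Section 6 applies these results to (1.1) and proves the lower bound. Standard estimates are collected in the Appendix.

**2. Weak approximation problem.** Let $Y$ be a centered Lévy process with Brownian covariance $a$ and Lévy measure $\nu$, where

$$\nu(|y|>1)=0,\qquad \operatorname{tr}a+\int|y|^2\nu(dy)\le1. \tag{2.1}$$

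Any Lévy process with bounded jumps takes this form after centering and rescaling. We call $\nu$ *$k$-sparse* if it is carried by vectors with at most $k$ nonzero coordinates. Every $\nu$ is $d$-sparse.

Coefficients and test functions belong to $C_b^\infty$. We put $\|f\|_r=\max_{j\le r}\sup_x|\nabla^jf(x)|$, using Euclidean operator norms of multilinear maps. Vector fields are identified with first-order operators. For a field $v$, its time-one flow is $\exp(v)$, and $e^vf=f\circ\exp(v)$.

Write $V_y=\sum_{i=1}^dy_iV_i$. A jump $y$ moves $x$ to $\Phi_y(x)$, which is $x+V_y(x)$ in the Itô case and $\exp(V_y)x$ in the Marcus case. With $J_yf=f\circ\Phi_y$, the semigroup $P_tf(x)=E[f(X_t)]$ has generator

$$L=V_*+\frac12\sum_{i,j}a_{ij}V_iV_j+\int(J_y-I-V_y)\,\nu(dy). \tag{2.2}$$

Here $V_*=V_0$ in the Marcus case and $V_*=V_0-\frac12\sum a_{ij}(\nabla V_j)V_i$ in the Itô case.

DEFINITION 2.1. A *scheme* is a measurable randomized procedure which knows $x$, $N$ and the law of $Y$. It evaluates $(V_0,V)$ at adaptively chosen points and returns $\bar X\in\mathbf R^N$. It is *$(r,\varepsilon)$-accurate* if

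$$|E[f(X_1)]-E[f(\bar X)]|\le\varepsilon\quad\text{whenever }\|V_0\|_r,\|V\|_r,\|f\|_r\le1.$$

Its *cost* is the supremum, over these coefficients, of the expected number of evaluations. Arithmetic is exact, and only evaluations are counted.

Our schemes consist of $n$ steps of a Markov operator $Q$. With $h=1/n$, we use as in [17] the identity

$$P_1f-Q^nf=\sum_{i=0}^{n-1}Q^i(P_h-Q)P_{1-(i+1)h}f. \tag{2.3}$$

To construct $Q$, we split off from $hL$ a component $Z_0$ consisting of a drift and finitely many jumps, which is simulated as it is. After averaging, this whole component acts as a single letter in the semigroup expansion. It is therefore enough to reproduce the iterated integrals of the remaining noise together with time.

**3. Preliminaries.**

3.1. *Notation.* Fix integers $D\ge1$, $m\ge4$ and $q\ge2$, and put

$$R=64qm^5,\qquad \eta=\frac1{20R^3D^{5/2}},\qquad \sigma^2=\frac1{10DR^4},\qquad \lambda=\frac D{\sigma^2},\qquad \Lambda=\sigma\lambda.$$

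Thus $\lambda=10D^2R^4$ and $\Lambda=\sqrt{10}\,D^{3/2}R^2$.

Let $\mathcal A$ be the algebra of noncommutative polynomials in $e_0,\dots,e_D$, with words of length greater than $m$ set to zero. We identify $z\in\mathbf R^D$ with $\sum_{a\ge1}z_ae_a$.

Let $\omega$ be a Poisson point process on $[0,1]$ with marks $(\epsilon,a)\in\{\pm1\}\times\{1,\dots,D\}$, each of rate $1/(2\sigma^2)$. Its number of points $|\omega|$ has mean $\lambda$. If the points are $t_1<\dots<t_l$, its signature is

$$S=e^{t_1e_0}e^{\epsilon_1\sigma e_{a_1}}e^{(t_2-t_1)e_0}\cdots e^{\epsilon_l\sigma e_{a_l}}e^{(1-t_l)e_0}\in\mathcal A. \tag{3.1}$$

Over an interval of length $t$ the expected signature is $e^{t\mathcal L'}$, where

$$\mathcal L'=e_0+\sigma^{-2}\sum_{a=1}^D(\cosh(\sigma e_a)-1).$$

3.2. *Assumptions.*

ASSUMPTION $(\mathcal S)$. The measure $\mu$ on $\mathbf R^D$ is carried by $\{|z|\le\eta\}$, and $\int|z|^2\mu(dz)\le D$.

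Given $\mu$, define

$$\mathcal L=e_0+\frac12\sum_{a=1}^De_a^2+\int\Big(e^z-1-z-\frac{z^2}2\Big)\mu(dz).$$

In our applications $e^{\mathcal L}$ is the expected signature of a time-augmented Lévy process with identity covariance; see Friz and Shekhar [5].

ASSUMPTION $(\mathcal W)$. There is a real random variable $W$, depending on $\omega$ and on independent auxiliary variables, such that

$$E[WS]=e^{\mathcal L},\qquad \|W-1\|_{L^q}\le\tfrac12.$$

ASSUMPTION $(\mathcal D)$. On $C_b^\infty$ we have $hL=Z_0+G+\mathrm{Err}$. The operator $Z_0$ preserves $C_b^\infty$ and generates a Markov process consisting of a smooth drift and jumps of finite rate. Moreover

$$G=\frac12\sum_{a=1}^DZ_a^2+\int\Big(e^{Z_z}-I-Z_z-\frac12Z_z^2\Big)\mu(dz),$$

where $Z_1,\dots,Z_D$ are $C_b^\infty$ vector fields and $Z_z=\sum_{a\ge1}z_aZ_a$.

For a word $w$ in $0,\dots,D$, let $Z_w$ be the corresponding product. For $F\in\mathcal A$, let $F(Z)$ be obtained by replacing each word of length at most $m$ by $Z_w$.

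ASSUMPTION $\mathcal R(\rho,M)$. We have $\rho\le1$, and every $g=P_tf$ with $0\le t\le1$ satisfies

$$\|Z_wg\|_\infty\le M\rho^{|w|}\quad(|w|\le m+3),\qquad \|\mathrm{Err}\,Z_wg\|_\infty\le M\rho^{m+1}\quad(|w|\le m).$$

3.3. *The Markov chain.* Put $\bar W=\max(0,\min(W,2))$. One step of the chain is as follows.

1. Draw $(\omega,W)$ and accept it with probability $\bar W/2$. Repeat until a draw is accepted.
2. Run the process generated by $Z_0$ for unit time. At each point $t_i$ of the accepted $\omega$, apply the map $\exp(\epsilon_i\sigma Z_{a_i})$.

Let $Q$ be the resulting Markov operator. The first stage does not use the coefficients or the current state.

**4. Weak rate of convergence.**

THEOREM 4.1. *Assume $(\mathcal S)$, $(\mathcal W)$, $(\mathcal D)$ and $\mathcal R(\rho,M)$. Then each draw is accepted with probability at least $3/8$, and the law of the accepted draw has density at most $3$ with respect to the original law. For $g=P_tf$, $0\le t\le1$,*

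$$\|(P_h-Q)g\|_\infty\le M\big(8(\Lambda\rho)^{m+1}+2^{1-q}\big). \tag{4.1}$$

*Consequently $\|P_1f-Q^nf\|_\infty$ is at most $n$ times this quantity.*

We first expand the exact semigroup.

LEMMA 4.2. *Under these assumptions, $\|P_hg-e^{\mathcal L}(Z)g\|_\infty\le M(\Lambda\rho)^{m+1}$.*

PROOF. Write $\|z\|_1=\sum|z_a|$. By $(\mathcal S)$, we have $\|z\|_1\le1$ on the support of $\mu$ and $\int\|z\|_1^3\,d\mu\le1$. The absolute values of the coefficients of $\mathcal L$ therefore sum to at most $3D$.

Give each word $w$ the weight $(3D)^{-|w|}$. The weighted $\ell^1$ norm is submultiplicative, and $\mathcal L$ has norm at most one. Hence the coefficients $c_w(t)$ of $e^{t\mathcal L}$ satisfy

$$\sum_w|c_w(t)|\le e(3D)^m,\qquad 0\le t\le1.$$

Put $F(t)=\sum_wc_w(t)Z_wg$. Differentiating $P_{(1-t)h}F(t)$ gives

$$P_hg-F(1)=\int_0^1P_{(1-t)h}\big(hLF(t)-F'(t)\big)\,dt.$$

If $\mathcal L_{\le i}$ denotes the part of $\mathcal L$ of degree at most $i$, then

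$$hLF-F'=\sum_{|w|\le m}c_w\big(Z_0+G-\mathcal L_{\le m-|w|}(Z)+\mathrm{Err}\big)Z_wg.$$

Let $i=m-|w|$. For $i\ge2$, Taylor's formula along the flow of $Z_z$ gives

$$\|(Z_0+G-\mathcal L_{\le i}(Z))Z_wg\|_\infty\le M\rho^{m+1}\int\frac{\|z\|_1^{i+1}}{(i+1)!}\,\mu(dz)\le M\rho^{m+1}.$$

It also gives $\|GZ_wg\|_\infty\le(D/2+1)M\rho^{|w|+2}$. For $i=0,1$ the left side above is thus at most $3DM\rho^{m+1}$. Including $\mathrm{Err}$, the total is at most $4eD(3D)^mM\rho^{m+1}$. Since $\Lambda\ge12D$, the lemma follows. □

PROOF OF THEOREM 4.1. The constant term in $(\mathcal W)$ gives $E[W]=1$. Since $|W-\bar W|\le|W-1|^q$, we have $E|W-\bar W|\le2^{-q}$. In particular $E[\bar W]\ge3/4$, which proves the first two claims, and

$$E\big|W-\bar W/E[\bar W]\big|\le2^{1-q}.$$

Let $T_\omega$ be the Markov operator of the second stage for a fixed $\omega$. It is the product (3.1) with each exponential replaced by the corresponding semigroup or flow. Then

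$$\|Qg-E[WT_\omega g]\|_\infty\le2^{1-q}M. \tag{4.2}$$

Traverse the factors of $T_\omega$ at unit speed, so that the total duration is $\ell=1+\sigma|\omega|$. The partial products $T(u)$ are Markov operators. They satisfy $T'(u)=T(u)Z(u)$ on $C_b^\infty$, with $Z(u)\in\{Z_0,\pm Z_1,\dots,\pm Z_D\}$. Iterating this equation $m+1$ times gives

$$\|T_\omega g-S(Z)g\|_\infty\le M\frac{(\rho\ell)^{m+1}}{(m+1)!}\le M(\Lambda\rho)^{m+1}e^{\ell/\Lambda}.$$

Now $E[e^{2\ell/\Lambda}]=\exp(2/\Lambda+\lambda(e^{2/\lambda}-1))\le e^3$ and $\|W\|_{L^2}\le3/2$. By the Cauchy–Schwarz inequality and $(\mathcal W)$,

$$\|E[WT_\omega g]-e^{\mathcal L}(Z)g\|_\infty\le7M(\Lambda\rho)^{m+1}.$$

Together with (4.2) and Lemma 4.2 this proves (4.1). The last claim follows from (2.3). □

**5. Algebraic correction of the random walk.**

THEOREM 5.1. *Assumption $(\mathcal S)$ implies Assumption $(\mathcal W)$.*

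Put $n_a=\sigma^{-1}\sinh(\sigma e_a)$ for $a\ge1$. For a word $w=(a_1,\dots,a_j)$ in $1,\dots,D$ with $1\le j\le m$, and for $0\le t_1\le\dots\le t_j\le1$, define

$$\Psi_w(t)=e^{t_1\mathcal L'}n_{a_1}e^{(t_2-t_1)\mathcal L'}\cdots n_{a_j}e^{(1-t_j)\mathcal L'}.$$

Since $\mathcal L'$ has no constant term, $\Psi_w$ is a polynomial in $t$ of total degree at most $m$. The next lemma realizes $\Psi_w(t)$ by a weight, even when some of the times coincide. The essential point is that the norm of this weight is exponential in $j$ only, and not in $m$.

LEMMA 5.2. *There is a function $H_{w,t}$ of $\omega$, jointly measurable in $(t,\omega)$, such that*

$$E[H_{w,t}S]=\Psi_w(t),\qquad \|H_{w,t}\|_{L^q}\le2R^j.$$

PROOF. Put $s_*=1/(4m^2)$ and $b=s_*/(m+1)$. Let $\mathsf P_i$ be the Legendre polynomials, and set

$$\varphi_\tau(u)=1_{\{|u-\tau|<b/2\}}\sum_{i=0}^m\frac{2i+1}b\,\mathsf P_i(0)\,\mathsf P_i\Big(\frac{2(u-\tau)}b\Big).$$

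Integration against $\varphi_\tau$ evaluates polynomials of degree at most $m$ at $\tau$. Also $|\varphi_\tau|\le(m+1)^2/b\le\beta$, where $\beta=32m^5$. Define

$$I_a(\tau)=\sigma\sum_{(u,\epsilon,a)\in\omega}\epsilon\,\varphi_\tau(u).$$

The exponential formula for Poisson processes gives

$$E[e^{\pm I_a(\tau)/\beta}]=\exp\Big(\sigma^{-2}\int_0^1(\cosh(\sigma\varphi_\tau/\beta)-1)\,du\Big)\le e.$$

Hence $E|I_a(\tau)|^q\le2e\,q!\,\beta^q\le(2q\beta)^q=R^q$.

Suppose first that consecutive terms of $0,\tau_1,\dots,\tau_j,1$ increase by at least $b$. The functions $\varphi_{\tau_l}$ then live on disjoint intervals, so the variables $I_{a_l}(\tau_l)$ are independent. Their product has $L^q$ norm at most $R^j$. On an interval $[u_0,u_1]$ containing the support of $\varphi_\tau$, Mecke's formula gives

$$E[I_a(\tau)S_{[u_0,u_1]}]=\int\varphi_\tau(u)\,e^{(u-u_0)\mathcal L'}\,\frac{e^{\sigma e_a}-e^{-\sigma e_a}}{2\sigma}\,e^{(u_1-u)\mathcal L'}\,du.$$

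The middle factor is $n_a$. Signatures multiply under concatenation, so independence yields

$$E\Big[S\prod_{l=1}^jI_{a_l}(\tau_l)\Big]=\int\Psi_w(u)\prod_{l=1}^j\varphi_{\tau_l}(u_l)\,du=\Psi_w(\tau). \tag{5.1}$$

For general $t$, put $\tau_l(s)=(1-s)t_l+sl/(j+1)$. These times have the required separation when $s_*\le s\le1$. The function $s\mapsto\Psi_w(\tau(s))$ is a polynomial of degree at most $m$, and we extrapolate it to $s=0$.

Let $s_0,\dots,s_m$ be the extremal points of the Chebyshev polynomial $\mathsf T_m$ transported to $[s_*,1]$. Let $\gamma_i$ be the Lagrange weights for evaluation at zero. Their signs alternate, so

$$\sum_i|\gamma_i|=\mathsf T_m\Big(\frac{1+s_*}{1-s_*}\Big)=\cosh\Big(2m\operatorname{artanh}\frac1{2m}\Big)\le\cosh(\log3)<2.$$

By (5.1), the variable $H_{w,t}=\sum_i\gamma_i\prod_lI_{a_l}(\tau_l(s_i))$ has both properties. □

PROOF OF THEOREM 5.1. Since $e_a=\sigma^{-1}\operatorname{arsinh}(\sigma n_a)$, every element of $\mathcal A$ not involving $e_0$ is uniquely of the form $\sum c_wn_w$. Give it the submultiplicative norm $|\cdot|_R=\sum|c_w|R^{|w|}$. Then

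$$|e_a|_R\le\sigma^{-1}\arcsin(\sigma R)\le2R.$$

In particular $|\sigma e_a|_R\le1$, and $|z|_R\le2R\sqrt D|z|\le1$ on the support of $\mu$.

The terms of degree at most two cancel in $\Delta=\mathcal L-\mathcal L'$. On $[0,1]$ we have $e^u-1-u-u^2/2\le u^3/4$ and $\cosh u-1-u^2/2\le u^4/16$. Therefore

$$|\Delta|_R\le2R^3D^{5/2}\eta+D\sigma^2R^4=\tfrac15.$$

Duhamel's formula reads

$$e^{\mathcal L}-e^{\mathcal L'}=\sum_{i\ge1}\int_{0<u_1<\dots<u_i<1}e^{u_1\mathcal L'}\Delta\,e^{(u_2-u_1)\mathcal L'}\cdots\Delta\,e^{(1-u_i)\mathcal L'}\,du.$$

Expand each $\Delta$ in the letters $n_a$, and attach the same time to all letters coming from one factor. Words longer than $m$ vanish. We obtain a signed measure $\Theta$ such that

$$e^{\mathcal L}-e^{\mathcal L'}=\int\Psi_w(t)\,\Theta(dw,dt),\qquad \kappa:=\int R^{|w|}\,d|\Theta|\le e^{1/5}-1<\tfrac14.$$

If $\kappa=0$, take $W=1$. Otherwise draw $(w,t)$, independently of $\omega$, from the probability measure $\kappa^{-1}R^{|w|}|\Theta|$, and set

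$$W=1+\kappa R^{-|w|}\,\frac{d\Theta}{d|\Theta|}(w,t)\,H_{w,t}.$$

Lemma 5.2 gives $E[WS]=e^{\mathcal L}$ and $\|W-1\|_{L^q}\le2\kappa\le1/2$. □

REMARK 5.3. No system of moment equations is solved. Each draw uses a single random word, and $W$ is computed from $m+1$ products of at most $m$ sums over $\omega$.

**6. Applications.**

6.1. *Choice of the small jumps.* Assumption $(\mathcal S)$ requires the jumps to be small relative to their own covariance, in every direction. A Euclidean threshold does not ensure this, but a suitable ellipsoid does. The argument is that of outlier removal [4].

LEMMA 6.1. *Let $\gamma$ be a measure on $\mathbf R^D$ with finite second moment, and let $A$ be positive definite. There is a Borel set $\Gamma$ such that $\Sigma=A+\int_\Gamma vv^*\gamma(dv)$ satisfies $|\Sigma^{-1/2}v|\le\eta$ on $\Gamma$, and*

$$\gamma(\Gamma^c)\le\eta^{-2}\log\frac{\det(A+\int vv^*\,d\gamma)}{\det A}.$$

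PROOF. Start with $\Gamma_0=\mathbf R^D$, and put

$$\Sigma_i=A+\int_{\Gamma_i}vv^*\,d\gamma,\qquad \Gamma_{i+1}=\{v\in\Gamma_i:|\Sigma_i^{-1/2}v|\le\eta\}.$$

By concavity of $\log\det$,

$$\log\det\Sigma_i-\log\det\Sigma_{i+1}\ge\operatorname{tr}\big(\Sigma_i^{-1}(\Sigma_i-\Sigma_{i+1})\big)\ge\eta^2\gamma(\Gamma_i\setminus\Gamma_{i+1}).$$

Sum over $i$ and take $\Gamma=\bigcap_i\Gamma_i$. Since $\Sigma_i\to\Sigma\ge A$, both claims follow. □

We next write the jumps as flows of fields in a space spanned by $U_1,\dots,U_D$.

(a) *Marcus equations.* Take $D=d$, $U_i=V_i$ and $\pi(y)=y$.

(b) *Itô equations with $k$-sparse $\nu$.* Let $\pi(y)=(y^\alpha)$, where $\alpha$ runs over the multi-indices with $1\le|\alpha|\le m$ and at most $k$ nonzero entries. Let $U_\alpha$ be the fields of Lemma A.2. Then $d\le D\le C_md^{\min(k,m)}$, and the first $d$ fields are $V_1,\dots,V_d$.

In both cases put $\tilde V_y=\sum_\alpha\pi_\alpha(y)U_\alpha$. Note that $|y|^2\le|\pi(y)|^2\le m|y|^2$ for $|y|\le1$.

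Let $\vartheta=h^{m+1}/D$. Apply Lemma 6.1 to the image of $h\nu$ under $\pi$, with $A=\vartheta I+ha$ and $a$ extended by zero. Set $\mathcal J=\pi^{-1}(\Gamma)$. Let $\mu$ be the image of $h\nu|_{\mathcal J}$ under $\Sigma^{-1/2}\pi$. Since $\int zz^*d\mu\le I$, Assumption $(\mathcal S)$ holds. Define

$$Z_a=\sum_\alpha(\Sigma^{1/2})_{\alpha a}U_\alpha\qquad(1\le a\le D),$$

$$Z_0=hV_*+h\int_{\mathcal J}(\tilde V_y-V_y)\,\nu(dy)+h\int_{\mathcal J^c}(J_y-I-V_y)\,\nu(dy),$$

$$\mathrm{Err}=-\frac\vartheta2\sum_\alpha U_\alpha^2+h\int_{\mathcal J}(J_y-e^{\tilde V_y})\,\nu(dy).$$

The definition of $\Sigma$ gives

$$G=\frac\vartheta2\sum_\alpha U_\alpha^2+\frac h2\sum_{i,j}a_{ij}V_iV_j+h\int_{\mathcal J}(e^{\tilde V_y}-I-\tilde V_y)\,\nu(dy).$$

Comparison with (2.2) proves $(\mathcal D)$. The expected number of true jumps simulated in one step is

$$K:=h\nu(\mathcal J^c)\le\eta^{-2}D\log(1+mh/\vartheta)\le400R^6D^6m\log(2Dn). \tag{6.1}$$

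By the Cauchy–Schwarz inequality,

$$h\int_{\mathcal J^c}|y|\,\nu(dy)\le\sqrt{hK}. \tag{6.2}$$

6.2. *Schemes of arbitrary order.*

THEOREM 6.2. *For every integer $p\ge1$ there are $r$ and $C$, depending only on $p$, with the following property. For all $d$, $N$, $\varepsilon\in(0,1)$ and $Y$ satisfying (2.1), there is an $(r,\varepsilon)$-accurate Markov chain scheme with cost at most:*

(i) *$C(d^{18}+\varepsilon^{-1/p})$ for the Marcus equation;*

(ii) *$C(d^{18\min(k,8p+3)}+\varepsilon^{-1/p})$ for the Itô equation, if $\nu$ is $k$-sparse.*

PROOF. Take $m=8p+3$, $n\ge\max(2,D^9)$ and $q=\lceil m\log_2n\rceil$. Take $r$ large enough for the finitely many derivative estimates below. Constants depend only on $p$. In particular $R\le C\log n$.

*The local error.* We have $\|\Sigma\|\le Ch$. Hence $|y|\le C\sqrt h$ on $\mathcal J$, and each column of $\Sigma^{1/2}$ has $\ell^1$ norm at most $C\rho$, where $\rho=\sqrt{Dh}\le1$. Lemmas A.1 and A.2 give, for $j\le2m+6$ and $a\ge1$,

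$$\|Z_ag\|_j\le C\rho\|g\|_{j+1},\qquad \|Z_0g\|_j\le Ch\|g\|_{j+2},\qquad \|\mathrm{Err}\,g\|_\infty\le Ch^{(m+1)/2}\|g\|_2.$$

By the bound on $P_tf$ in Lemma A.1, Assumption $\mathcal R(\rho,C)$ holds. Moreover

$$\Lambda\rho\le CD^2n^{-1/2}\log^2n\le Cn^{-1/4}.$$

Theorems 4.1 and 5.1 give $\|(P_h-Q)P_tf\|_\infty\le Cn^{-2p-1}$.

*Computation of the flows.* By (6.1), $K+\lambda\le Cn^{7/9}$. One step consists of drift segments, true jumps and the flows $\exp(\pm\sigma Z_a)$. Define the size of a flow as the $\|\cdot\|_{m+1}$ norm of its field times its duration. The size of an Itô jump is $|y|$. Let $\ell$ be the total size of the step.

The drift contributes at most $C$ to $\ell$, by (6.2). Before acceptance, the other contributions form a compound Poisson sum with terms at most $C$ and mean at most $C(\sqrt{hK}+\Lambda\rho)\le C$. Thus every fixed exponential moment of $\ell$ is bounded. This remains true after acceptance, since the density is at most $3$.

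Cut each flow into pieces of size at most $n^{-1/2}$. The number $\mathcal N$ of pieces and Itô jumps satisfies $\|\mathcal N\|_{L^2}\le Cn^{7/9}$. By Lemmas A.2 and A.3, each piece can be computed with error $Cn^{-(m+1)/2}$ from $CD$ evaluations. An Itô jump needs one evaluation.

An exact move of size $u$ has Lipschitz constant at most $e^{Cu}$. The computed step therefore differs from the exact one in $L^1$ by at most

$$Cn^{-(m+1)/2}E[\mathcal Ne^{C\ell}]\le Cn^{-2p-1},$$

uniformly in the starting point.

*Conclusion.* Apply (2.3) to the computed chain. Its weak error is at most $Cn^{-2p}$, and its cost is at most $CnDn^{7/9}\le Cn^2$. Choose $n=\max(2,D^9,\lceil(C/\varepsilon)^{1/(2p)}\rceil)$. □

6.3. *Example: additive noise and analytic data.* Theorem 4.1 is explicit in $m$, so the order may be increased with the accuracy. Consider

$$dX_t=v(X_t)\,dt+dY_t\qquad\text{in }\mathbf R^d.$$

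The noise may be degenerate. Write $\Omega_u=\{z\in\mathbf C^d:|\operatorname{Im}z|<u\}$.

THEOREM 6.3. *Let $Y$ satisfy (2.1). Suppose that $v$ and $f$ extend holomorphically to $\Omega_1$, with $|v|,|\nabla v|,|f|\le1$ there. For $\varepsilon\in(0,1)$, there is a Markov chain scheme with weak error at most $\varepsilon$ whose expected number of evaluations of $v$ is at most*

$$Cd^9\log^{66}(2d/\varepsilon).$$

*The constant $C$ is absolute.*

PROOF. Since $v$ is real on $\mathbf R^d$, we have $|\operatorname{Im}v(z)|\le|\operatorname{Im}z|$. The pathwise solution started at $z\in\Omega_{1/e}$ thus stays in $\Omega_1$ up to time one. It follows that $P_tf$ is holomorphic and bounded by one on $\Omega_{1/e}$.

Use case (a) of Section 6.1, with $q=m\ge\log(2d)$. Put

$$u=\frac1{6(m+3)},\qquad n=\lceil8\Lambda^2/u^2\rceil,\qquad \rho=\frac{\sqrt{2h}}u.$$

Then $\Lambda\rho\le1/2$.

The fields $Z_a$, $a\ge1$, are constant and have length at most $\sqrt{2h}$. By Cauchy's estimate, each multiplies the supremum norm by at most $\rho$ when the strip is narrowed by $u$. Real translations preserve strips. Hence $Z_0$ multiplies the norm by at most $2h/u^2\le\rho$ when the strip is narrowed by $2u$. For $\mathrm{Err}$ the factor is at most $h^{m+1}/u^2\le\rho^{m+1}$. Since $2u(m+3)<1/e$, Assumption $\mathcal R(\rho,1)$ holds. Theorem 4.1 bounds the global error by $6n2^{-m}$.

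All jumps are translations, so only the drift segments require evaluations. Cut them into pieces for which the duration times the supremum of the field on $\Omega_1$ is at most $1/2$. We have $n\le Cd^3m^{26}$ and $K+\lambda\le Cd^6m^{38}$. By (6.2), the expected total number of pieces is at most $Cd^9m^{64}$.

Rescale a piece to unit time. Its solution is holomorphic for $|t|<2$ and stays within distance one of its starting point. The Taylor polynomial of degree $m$ therefore has error at most $2^{-m}$ at $t=1$. By Lemma A.3, it is computed to the same accuracy with $Cm^2$ evaluations. Errors are amplified by at most $e$, since $|\nabla v|\le1$.

The total error is at most $Cd^9m^{64}2^{-m}$ and the cost is at most $Cd^9m^{66}$. Take $m$ to be a large multiple of $\log(2d/\varepsilon)$. □

6.4. *A lower bound for Itô equations.* We now show that the exponent in Theorem 6.2(ii) cannot be bounded.

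THEOREM 6.4. *Fix integers $r,s\ge1$. There is $c>0$ such that the following holds for all large $d$. There are a $2s$-sparse Lévy measure satisfying (2.1) with $a=0$, and a dimension $N=O(d^{2s})$, for which every $(r,d^{-32s^2})$-accurate scheme for the Itô equation started at zero has cost at least $cd^s$.*

The idea is that the solution of a suitable linear equation determines the $2s$th moment tensor of the jumps. With few evaluations, a scheme can produce only a restricted family of such tensors.

Put $j=2s$, $H=\binom dj$ and $H_0=\binom ds$. Subsets below are subsets of $\{1,\dots,d\}$. Constants depend only on $r$ and $s$.

Consider variables $\xi^J$, $1\le|J|<j$, and a matrix $\zeta=(\zeta^{A,B})$ indexed by pairs of $s$-subsets. Put $\xi^\emptyset=1$, and for $|I|=j$ put

$$\xi^I=\sum_{A\subset I,\ |A|=s}\zeta^{A,I\setminus A}. \tag{6.3}$$

In the commutative algebra with generators $z_i$ and relations $z_i^2=0$, define $p_I(\xi,\zeta)$ as the coefficient of $z^I$ in

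$$-\frac1{(j-1)!}\log\Big(\sum_{|J|\le j}\xi^Jz^J\Big).$$

This is a polynomial of degree at most $j$. It depends on $\zeta$ only through the term $-\xi^I/(j-1)!$.

LEMMA 6.5. *For small $c>0$, large $d$ and $K_0=\lfloor cd^s\rfloor$, there are signs $\varsigma_I$, $|I|=j$, with the following property. Whenever $\operatorname{rank}\zeta\le K_0$, some $I$ satisfies $\varsigma_Ip_I(\xi,\zeta)\le0$.*

PROOF. Write $\zeta$ as a product of matrices of sizes $H_0\times K_0$ and $K_0\times H_0$. The $p_I$ become $H$ polynomials of degree at most $j$ in $P=2K_0H_0+O(d^{j-1})$ variables. Warren's theorem [19] states that, for $H\ge P$, such polynomials realize at most $(4ejH/P)^P$ patterns of nonzero signs. This is less than $2^H$ once $H/P$ exceeds a constant depending on $j$. Choose a pattern which is not realized. □

PROOF OF THEOREM 6.4. *The noise.* For each $j$-subset $I$, choose $\theta_I\in\{0,\pm1\}^d$ with support $I$ and $\prod_{i\in I}\theta_{I,i}=\varsigma_I$. Put $\delta=c_2H^{-4}$, with $c_2$ small. Let $\tilde Y$ be the compound Poisson process which makes each jump $\pm\delta\theta_I$ at rate $H^3/2$. The number $N_I$ of jumps of type $I$ up to time one is Poisson with mean $H^3$.

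*The equation.* Let $g\in\mathbf R^{H_0}$ with $|g|\le2$. The state consists of $\xi^J$, $\zeta^{A,B}$ and $u^B$, where $1\le|J|<j$, $|A|=s$ and $1\le|B|\le s$. It starts at zero and solves

$$d\xi^J=\sum_{i\in J}\xi_-^{J\setminus i}\,d\tilde Y^i,\qquad d\zeta^{A,B}=\sum_{i\in B}\zeta_-^{A,B\setminus i}\,d\tilde Y^i,\qquad du^B=\sum_{i\in B}u_-^{B\setminus i}\,d\tilde Y^i,$$

with $\xi^\emptyset=1$, $\zeta^{A,\emptyset}=\xi^A$ and $u^\emptyset=\sum_Ag_A\xi^A$.

By linearity, $u^B=\sum_Ag_A\zeta^{A,B}$. The variable $\xi^J$ is the coefficient of $z^J$ in $\prod_t(1+\Delta\tilde Y_t\cdot z)$. This is also true of (6.3), as one sees by sorting the terms according to the $s$ indices with the earliest jump times. Taking the logarithm of the product gives, at time one,

$$p_I=\sum_{t\le1}\prod_{i\in I}\Delta\tilde Y_t^i=\delta^j\varsigma_IN_I.$$

Put $\tau=\delta^jH^3$, and define the function of the state

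$$F_g=\sum_{|I|=j}(p_I-\tau\varsigma_I)^2+\sum_{|B|=s}\Big(u^B-\sum_Ag_A\zeta^{A,B}\Big)^2.$$

For the linear system, the expectation of $F_g$ at time one is $\delta^{2j}H^4$.

Write the system as $dX=\mathsf A_g(X_-)\,d\tilde Y$. By the Cauchy–Schwarz inequality, $|\mathsf A_g(x)y|\le C(1+|x|)|y|$. Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to one for $|x|\le1$ and to zero for $|x|\ge2$. Set

$$V_0=0,\qquad V=c_0\chi\mathsf A_g,\qquad Y=\tilde Y/c_0,\qquad f=c_1H^{-1}(\chi F_g+1-\chi).$$

For small constants $c_0,c_1$ we have $\|V\|_r,\|f\|_r\le1$. Condition (2.1) holds for large $d$. Also $f\ge c_1H^{-1}\min(F_g,1)$.

If there are at most $2H^4$ jumps, then $\tilde Y$ has total variation at most $2c_2\sqrt j$. For small $c_2$, Gronwall's lemma keeps the solution in the unit ball, where the cutoff has no effect. The Poisson tail bound now gives

$$E[f(X_1)]\le c_1\delta^{2j}H^3+e^{-H^4/3}. \tag{6.4}$$

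*The scheme.* Consider a scheme with cost at most $K_0/4$. Choose $g$ at random with law $N(0,I/H_0)$. If the scheme asks for more than $K_0$ evaluations, stop it and return zero.

An evaluation of $V$ reveals at most the single linear functional $\sum_Ag_A\xi^A$ of $g$. Let $\Pi$ be the orthogonal projection onto the span of the queried vectors $(\xi^A)_{|A|=s}$. Condition on the internal randomness of the scheme and on the values of these functionals. By induction on the evaluations, $(I-\Pi)g$ is then centered Gaussian with covariance $(I-\Pi)/H_0$. The output $\bar X$ is determined by the conditioning.

Let $\bar\zeta$ be the $|B|=s$ block of the output. Since $\Pi\bar\zeta$ has rank at most $K_0$, Lemma 6.5 gives an $I$ with

$$|p_I(\bar\xi,\Pi\bar\zeta)-\tau\varsigma_I|\ge\tau.$$

There are two possibilities. Either $|p_I(\bar\xi,\bar\zeta)-\tau\varsigma_I|\ge\tau/2$, or some column $B$ of $(I-\Pi)\bar\zeta$ has norm at least $2^{-j-1}\tau$. In the second case, $\bar u^B-\sum_Ag_A\bar\zeta^{A,B}$ is conditionally Gaussian with standard deviation at least $2^{-j-1}\tau H_0^{-1/2}$.

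A Gaussian variable exceeds half its standard deviation in modulus with probability at least $0.6$. Since $H_0\le H$, in both cases

$$P\big(F_g(\bar X)\ge c\tau^2/H\big)\ge0.6.$$

For large $d$, $P(|g|>2)\le0.05$. For each $|g|\le2$, the probability that the scheme is stopped is at most $1/4$. Hence there is a fixed $g$ with $|g|\le2$ for which the original scheme satisfies $F_g(\bar X)\ge c\tau^2/H$ with probability at least $0.3$. For this $g$,

$$E[f(\bar X)]\ge c\tau^2H^{-2}=c\delta^{2j}H^4.$$

By (6.4), the weak error is at least $cH^{4-8j}$ for large $d$. As $H\le d^j$, this exceeds $d^{-8j^2}=d^{-32s^2}$ for large $d$. □

COROLLARY 6.6. *Let $A(p,k)$ be the infimum of the exponents $A$ with the following property: for some $r$ and $C$, all Itô equations with $k$-sparse noise satisfying (2.1) have $(r,\varepsilon)$-accurate schemes of cost $Cd^A\varepsilon^{-1/p}$, for all $d$, $N$ and $\varepsilon\in(0,1)$. Then*

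$$\tfrac12\min\big(\lfloor k/2\rfloor,\lfloor p/64\rfloor\big)\le A(p,k)\le18\min(k,8p+3).$$

*For Marcus equations the corresponding exponent is at most $18$, for all $p$ and $k$.*

PROOF. The upper bounds follow from Theorem 6.2. Theorem 6.4 gives $A\ge s-32s^2/p$ whenever $1\le s\le k/2$. This is at least $s/2$ if $s\le p/64$. □

*Final comment*: The activity of the small jumps places no limit on the weak order. In the Itô case, the price of a high order is set by the number of coordinates which jump together. Our numerical exponents come from crude estimates and are not claimed to be sharp or practical. Polylogarithmic cost is proved only for additive noise. The lower bound uses a state dimension which grows with $d$, and it concerns schemes that return a sample. It does not apply to signed combinations such as Romberg extrapolation, and so bears on the comparison between the two approaches raised at the end of [17].

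## APPENDIX

Here (2.1) holds, $|y|\le1$, and $\|V_0\|_r,\|V\|_r\le1$, with $r$ large in terms of $j$ and $m$. Constants depend only on $j$ and $m$.

LEMMA A.1. *For both types of equation,*

$$\|(J_y-I-V_y)g\|_j\le C|y|^2\|g\|_{j+2},\qquad \sup_{t\le1}\|P_tg\|_j\le C\|g\|_j.$$

PROOF. The first bound is Taylor's formula for $u\mapsto g(\Phi_{uy}(x))$, differentiated in $x$.

For the second, write (1.1) in Itô form, with diffusion coefficient $Va^{1/2}$ and compensated jump coefficient $\Phi_y(x)-x$. Consider derivatives in unit directions. Those of the drift are bounded by $C$. Those of the diffusion coefficient have Hilbert–Schmidt norm at most $C$, since $\operatorname{tr}a\le1$. Those of the jump coefficient are bounded by $C|y|$.

The solution is smooth in its initial point [10]. Each directional derivative solves a linear equation whose forcing is multilinear in derivatives of lower order. Kunita's moment inequality and Gronwall's lemma bound its moments by induction on the order. The constants in this inequality do not depend on the dimension of the Euclidean space. The chain rule concludes the proof. □

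LEMMA A.2. *There are fields $U_\alpha$, $1\le|\alpha|\le m$, which equal the $V_i$ for $|\alpha|=1$, such that $\tilde V_y=\sum_\alpha y^\alpha U_\alpha$ satisfies*

$$\|U_\alpha\|_j\le C,\qquad \|\tilde V_y-V_y\|_j\le C|y|^2,\qquad |\exp(\tilde V_y)x-x-V_y(x)|\le C|y|^{m+1}.$$

*To any prescribed accuracy, each $U_\alpha(x)$ can be computed from $C$ evaluations, and $V_*(x)$ from $Cd$ evaluations.*

PROOF. The Euler step $x+\tau v(x)$ has a modified field $\tau v-\frac{\tau^2}2(\nabla v)v+\cdots$. Its term of order $i$ is a universal linear combination of elementary differentials of $v$ with $i$ vertices. After truncation at order $m$, its time-one flow agrees with the Euler step through order $\tau^m$; see [6], Chapter IX.

Apply this with $\tau v=V_y$. The term of order $i$ is a homogeneous polynomial of degree $i$ in $y$. Each of its coefficients combines at most $C$ elementary differentials of $V_1,\dots,V_d$. The estimates follow from the operator norm bounds and Taylor's formula.

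An elementary differential has the form $\nabla^lV_i(x)[u_1,\dots,u_l]$, where the $u$'s are elementary differentials of lower order. It is a uniform limit of difference quotients using $2^l$ values of $V$. Induction gives the claim on $U_\alpha$. For $V_*$, diagonalize $a$. □

LEMMA A.3. *The Taylor polynomial of degree $m$ of $t\mapsto\exp(tv)x$ can be computed to any prescribed accuracy from $O(m^2)$ sufficiently accurate values of $v$, with an absolute implied constant. If $\|v\|_{m+1}\le u\le1$, its error at $t=1$ is at most $Cu^{m+1}$.*

PROOF. Let $x_i$ be the Taylor coefficients. Then $(i+1)x_{i+1}$ is the coefficient of $t^i$ in $v(x_0+\dots+x_it^i)$. This is a limit of difference quotients using $i+1$ values of $v$. The derivative of order $m+1$ of the solution is a sum of elementary differentials with $m+1$ vertices, which gives the error bound. □
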